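\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\begin{document}
\title{Exact Range of Hund's Rule in Higher Landau Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which spins occur among the zero-energy states of electrons with a delta-function interaction in the $n$th Landau level on a sphere. For $N$ electrons at monopole strength $q$, a total spin $S<N/2$ occurs if and only if $2q\geq N+n(N/2+S-1)$. This proves, for all $N$ and $n$, the boundary of Hund's rule that Jain and Wu inferred from small systems. We also find the threshold for every SU($M$) multiplet, count the zero-energy singlets in every Landau level and all zero-energy states in the second, and give models in which Hund's rule for composite fermions is exact.
\end{abstract}
\maketitle

When the Zeeman energy is negligible, the spin of a partially filled Landau level (LL) is decided by the interaction alone. The obvious guess is Hund's rule, according to which the spin is as large as the Pauli principle permits. In the lowest LL this guess is right at filling factor $\nu=1$, but fails as soon as one electron is removed \cite{rezayi,sondhi}. Jain and Wu \cite{jw} discovered numerically that higher LL's behave differently: for a short-range repulsion, the rule survives over a range of fillings that widens with the LL index. They used this range to decide when the rule should be applied to composite fermions (CF's) \cite{jain}, and left its explanation open. This paper derives it, as one case of an exact threshold for each value of the spin.

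We work on Haldane's sphere \cite{haldane}, with a monopole of strength $q\geq0$ at the center. There are $N$ electrons in the $n$th shell ($n=0,1,\ldots$), which has angular momentum $l=q+n$. They interact through a repulsive delta function projected onto this shell. By particle-hole symmetry it suffices to consider
\begin{equation}
d\equiv 2l+1-N\geq0 ,
\end{equation}
where $d$ is the number of electrons missing from the half-filled shell. States of zero energy will be called hard-core states. Every fully polarized state is one, so the hard-core states are exactly the ground states. We say that Hund's rule holds when all of them have $S=N/2$.

The hard-core states of the lowest shell are well understood, and include the skyrmions \cite{mfb}. For higher shells and even $N$, Jain and Wu proposed that Hund's rule holds precisely when
\begin{equation}
q<q_c=\frac{n+2}{4}N-\frac n2 .
\label{qc}
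\end{equation}
Their evidence for $n\geq1$ came from systems of at most six electrons, in which they also found a single unpolarized hard-core state at $q_c$, with $L=S=0$. Later work compared the energies of skyrmions and polarized quasiparticles near the half-filled shell \cite{wusondhi,wojs}. We know of no proof of Eq.~(\ref{qc}).

Our main result is that {\em a hard-core state of total spin $S<N/2$ exists if and only if}
\begin{equation}
q\geq q_S\equiv\frac N2+\frac n2\left(\frac N2+S-1\right).
\label{qs}
\end{equation}
Examples are listed in Table I. Equation (\ref{qc}) is the case $S=0$. It is no harder to treat electrons with $M$ spin and valley components. Their SU($M$) multiplets are labeled by Young diagrams $\lambda=(\lambda_1,\ldots,\lambda_R)$ with $N$ boxes and $R\leq M$ nonempty rows. We will prove that {\em a hard-core state of symmetry $\lambda$ exists if and only if}
\begin{equation}
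d\geq d_\lambda\equiv n(N-1+R-\lambda_R)+R-1 .
\label{dl}
\end{equation}
For $\lambda=(N/2+S,N/2-S)$ this is Eq.~(\ref{qs}). Among diagrams with $R\geq2$, the smallest $d_\lambda$ belongs to the most nearly equal pair of rows, so the range of Hund's rule is the same for all $M\geq2$.

The proof rests on identifying the hard-core states with the ``quasi-invariants'' that Chalykh and Veselov introduced for the Calogero--Moser problem \cite{cv}. The number of quasi-invariants of each {\em total} degree is known \cite{fv1,eg}, as is their relation to Dunkl operators \cite{beg}, and we borrow the tools of these works. The sphere, however, restricts the degree in {\em each variable}, and this is what must be controlled. For one reversed spin, the known total degrees and the condition $L\geq0$ give only $d\geq2n+2/N$, whereas the true threshold is $nN+1$. The special case $n=1$, $S=N/2-1$ is equivalent to a theorem of Aprodu {\em et al.}\ on Koszul modules \cite{afprw}.

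Let us begin with two electrons. Denote by $V_m$ the energy of a pair with angular momentum $2l-m$. The orbitals of the shell are the functions $g\mapsto\langle g\phi|\psi\rangle$ on SU(2), where $\psi$ runs over the spin-$l$ representation and $\phi$ is its vector with $L_z=q$. A pair state therefore vanishes at coincidence exactly when it is orthogonal to all rotations of $\phi\otimes\phi$. Hence $V_m>0$ exactly when $\phi\otimes\phi$ has a component of angular momentum $2l-m$. In spinor variables $\phi=u^{n+2q}v^n$, and this component is proportional to
\begin{equation}
\sum_i(-1)^i\binom mi(\partial_u^{m-i}\partial_v^i\phi)(\partial_u^i\partial_v^{m-i}\phi)
=m!\,\frac{\phi^2}{(uv)^m}\sum_i(-1)^ic_ic_{m-i},
\end{equation}
with $c_i=i!\binom{n+2q}{i}\binom ni$. The last sum is the coefficient of $x^m$ in $c(x)c(-x)$, where
\begin{equation}
c(x)=\sum_ic_ix^i=n!\,x^nL_n^{(2q)}(-1/x)=\prod_{a=1}^n(1+\gamma_ax)
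\end{equation}
and the $\gamma_a>0$ are the zeros of the Laguerre polynomial. Since $c(x)c(-x)=\prod_a(1-\gamma_a^2x^2)$, we have $V_m>0$ for $m=0,2,\ldots,2n$, and $V_m=0$ otherwise.

Now represent the spin-$l$ multiplet by polynomials of degree at most $2l$ in a variable $z$, and write $z_{ij}=z_i-z_j$. The pair multiplet $m$ has exchange parity $(-1)^m$, and the multiplets with $m\geq m_0$ span the polynomials divisible by $z_{12}^{m_0}$. A state $\Psi$ is thus hard-core if and only if, for each pair, its part even under $z_i\leftrightarrow z_j$ is divisible by $z_{ij}^{2n+2}$. The odd part is always divisible by $z_{ij}$. Consequently
\begin{equation}
\Psi=\Delta F,\qquad\Delta=\prod_{i<j}z_{ij},
\end{equation}
where $F$ is a polynomial of degree at most $d$ in each variable. A homogeneous $F$ has $L_z=\deg F-Nd/2$.

Keep one state from each SU($M$) multiplet of symmetry $\lambda$. Then $F$ takes values in the irreducible representation $W_\lambda$ of the permutation group $S_N$, which we take real orthogonal. Let $s_{ij}$ be the transposition acting on $W_\lambda$, and let $\sigma_{ij}$ be $s_{ij}$ combined with $z_i\leftrightarrow z_j$. The Pauli principle and the hard-core property become
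\begin{equation}
\sigma_{ij}F=F,\qquad(1-s_{ij})F\ \text{is divisible by}\ z_{ij}^{2n+1}.
\label{quasi}
\end{equation}
The second condition defines quasi-invariants. We call $F$ symmetric if it obeys the first condition, and denote by $Q_\lambda$ the space of all polynomials obeying both, with no bound on the degree.

The space $Q_\lambda$ can be described through the Knizhnik--Zamolodchikov equations
\begin{equation}
\partial_i\Phi=\Phi A_i,\qquad A_i=n\sum_{j\neq i}\frac{1-s_{ij}}{z_{ij}} .
\label{kz}
\end{equation}
By a theorem of Opdam and of Felder and Veselov \cite{kznote}, they have a polynomial matrix solution $\Phi$, acting on $W_\lambda$, that is invertible for $\Delta\neq0$ and commutes with every $\sigma_{ij}$. We claim that
\begin{equation}
Q_\lambda=\{\Phi P:\ P\ \text{a symmetric $W_\lambda$-valued polynomial}\}.
\label{iso}
\end{equation}
For $n=0$ we have $\Phi=1$ and there is nothing to prove. For $n\geq1$, put $x=z_{12}$ and $\Pi=(1-s_{12})/2$, and fix $z_1+z_2,z_3,\ldots,z_N$ at generic values. Then $\partial_x\Phi=\Phi\,[2n\Pi/x+O(1)]$. If $\Pi\Phi$ begins with the term $x^aB$, it follows that $aB=2nB\Pi$. Thus either $a=2n$, or $a=0$ and $B\Pi=0$. The second case is impossible unless $B=0$, because $\Phi$ commutes with $\Pi$ at $x=0$. Therefore
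\begin{equation}
\Phi=(1-\Pi+x^{2n}\Pi)\,\Gamma
\end{equation}
with $\Gamma$ regular at $x=0$. The trace of Eq.~(\ref{kz}) gives $\det\Phi\propto\Delta^{2n\,{\rm tr}\,\Pi}$, so $\Gamma$ is also invertible there. Hence $\Phi^{-1}F$ has no pole at $x=0$ exactly when $\Pi F=O(x^{2n})$. For symmetric $F$, the function $\Pi F$ is odd in $x$, and this is the second condition of Eq.~(\ref{quasi}). The same holds for every pair, which proves Eq.~(\ref{iso}).

The symmetric $P$ of degree at most $d$ in each variable are counted, according to total degree, by the Schur function $\chi_\lambda(1,t,\ldots,t^d)$ \cite{macdonald}. In particular, there is a unique $P$ of lowest degree, and that degree is $\sum_r(r-1)\lambda_r$. The matrix $\Phi$ is homogeneous of degree $\sum_iz_iA_i=n\sum_{i<j}(1-s_{ij})$. On $W_\lambda$, the operator $\sum_{i<j}s_{ij}$ equals the sum of $c-r$ over the boxes $(r,c)$ of $\lambda$, with $r$ the row and $c$ the column. So $Q_\lambda$ has a unique element $F_\lambda$ of lowest total degree, up to a factor, and its degree is
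\begin{equation}
\kappa_\lambda=\frac{nN(N-1)}2+\sum_{(r,c)\in\lambda}\left[r-1+n(r-c)\right],
\label{kappa}
\end{equation}
in agreement with Ref.~\cite{fv1}.

The main step is to show that {\em if any hard-core state of symmetry $\lambda$ fits on the sphere, then $F_\lambda$ does}. For this we use the commuting Dunkl operators \cite{dunkl}
\begin{equation}
\nabla_i=\partial_i-n\sum_{j\neq i}\frac{1-\sigma_{ij}}{z_{ij}} .
\end{equation}
By Eq.~(\ref{kz}),
\begin{equation}
\Phi^{-1}\nabla_i\Phi=\partial_i-n\sum_{j\neq i}\frac{s_{ij}-\sigma_{ij}}{z_{ij}} .
\end{equation}
The operators on the right, together with the $z_i$ and $\sigma_{ij}$, act on the space of all $W_\lambda$-valued polynomials, symmetric or not. This is the standard module of the rational Cherednik algebra, which is irreducible when $n$ is an integer (Ref.~\cite{beg}, Sec.~2, following Opdam and Rouquier). Hence the space of all products $\Phi P$ is irreducible under $z_i$, $\nabla_i$ and $\sigma_{ij}$. Its symmetric part is $Q_\lambda$. The operators
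\begin{equation}
T_{ab}=\sum_i\nabla_i^{\,b}(z_i\nabla_i)^a,\qquad a\geq0,\quad b\geq1,
\end{equation}
map $Q_\lambda$ into itself and lower the total degree by $b$. They have three further properties.

{\em (i) A homogeneous $F\in Q_\lambda$ that is annihilated by all $T_{ab}$ is a multiple of $F_\lambda$.} Let $F\neq0$. By irreducibility, $F_\lambda=OF$ for some polynomial $O$ in the $z_i$ and $\nabla_i$; any $\sigma_{ij}$ can be moved to the right, where it acts trivially. We may also average $O$ over permutations. Each $[\nabla_i,z_j]$ is a linear combination of $1$ and transpositions, so reordering the factors of $O$ changes it only by terms of lower order in $z$ and $\nabla$, which can be treated in the same way. By Weyl's theorem \cite{weyl}, the permutation-invariant polynomials in commuting pairs $(z_i,y_i)$ are generated by the sums $\sum_iz_i^ay_i^b$. Induction on the order therefore expresses $O$, on $Q_\lambda$, as a combination of products of the $T_{ab}$ and of the operators $\sum_iz_i^a\nabla_i^b$ with $a\geq b$, with all $T$'s on the right. Terms containing a $T$ annihilate $F$, and the others cannot lower its degree. Thus $\deg F\leq\kappa_\lambda$, which proves (i).

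{\em (ii) $T_{ab}$ does not raise the degree in $z_N$.} To compute $T_{ab}F$, start from $X_1=\cdots=X_N=F$, apply $z_i\nabla_i$ to each $X_i$ a total of $a$ times, then apply $\nabla_i$ a total of $b$ times, and sum over $i$. At every stage $\sigma_{ij}X_i=X_j$, so that
\begin{equation}
\nabla_iX_i=\partial_iX_i-n\sum_{j\neq i}\frac{X_i-X_j}{z_{ij}} .
\label{rec}
\end{equation}
Suppose that all $X_i$ have degree at most $e$ in $z_N$. Then so do all $\nabla_iX_i$, and $\nabla_NX_N$ has degree at most $e-1$. Both kinds of step therefore respect the bound, which proves (ii). Note that Eq.~(\ref{rec}) contains no matrices, so it applies to each component of $F$ separately.

{\em (iii) If a component of $F$ is $z_N^eG(z_1,\ldots,z_{N-1})$ plus lower powers of $z_N$, then the coefficient of $z_N^e$ in that component of $T_{ab}F$ is $T'_{ab}G$,} where $T'_{ab}$ is defined by the same recursion for $N-1$ electrons. Indeed, for $i<N$ the term $j=N$ of Eq.~(\ref{rec}) has degree at most $e-1$. The coefficients of $z_N^e$ in $X_1,\ldots,X_{N-1}$ thus obey the recursion for $N-1$ electrons. Since $b\geq1$, the final $X_N$ has degree at most $e-1$ and does not contribute.

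Equation (\ref{dl}) now follows. Suppose that there are hard-core states of symmetry $\lambda$ at a given $d$, and choose a homogeneous one, $F$, of lowest total degree. By (ii) and symmetry, each $T_{ab}F$ has degree at most $d$ in every variable. Its total degree is lower than that of $F$, so it vanishes. By (i), $F$ is a multiple of $F_\lambda$. The threshold is therefore the degree of $F_\lambda$ in $z_N$.

To find this degree, decompose $W_\lambda=\bigoplus_\mu W_\mu$ under $S_{N-1}$, where $\mu$ runs over the diagrams obtained by removing a corner $(r,\lambda_r)$ from $\lambda$. The values of $F_\lambda$ span an invariant subspace of $W_\lambda$, hence all of it, so each component in a $W_\mu$ is nonzero. Let $z_N^eG$ be the leading term of this component. Then $G$ is homogeneous and satisfies Eq.~(\ref{quasi}) for $N-1$ electrons. Every $T_{ab}$ annihilates $F_\lambda$, so by (iii) every $T'_{ab}$ annihilates $G$. By (i), $G$ has degree $\kappa_\mu$. Therefore
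\begin{equation}
e=\kappa_\lambda-\kappa_\mu=n(N-1+r-\lambda_r)+r-1 .
\end{equation}
This is largest for the corner in the last row, where it equals $d_\lambda$. The proof of Eqs.~(\ref{qs}) and (\ref{dl}) is complete.

More can be said about singlets. Let $\lambda$ be a rectangle with $R$ rows and $k$ columns. It has only one corner, so $\sum_{j\neq N}(1-s_{jN})$ is the number $w=N-1+R-k$, and $A_N=nw/z_N+O(z_N^{-2})$. The differential equation for $z_N^{-nw}\Phi$ is then regular at $z_N=\infty$, and this matrix has an invertible limit there. It follows that multiplication by $\Phi$ raises the degree in each variable by exactly $nw$. It raises the total degree by $nNw/2$. By Eq.~(\ref{iso}), it is thus a bijection from the lowest-shell hard-core states at $d-nw$ to the $n$th-shell hard-core states at $d$, and it preserves $L_z$. The latter states are counted by $\chi_\lambda(1,t,\ldots,t^{d-nw})$.

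For ordinary spin, this says that {\em the hard-core singlets of the $n$th shell at $q$ form the same angular momentum multiplets as those of the lowest shell at $q-n(N-2)/4$}. With $k=N/2$ and $h=2(q-q_c)\geq0$, their number is
\begin{equation}
\frac1{k+1}\binom{k+h}{k}\binom{k+h+1}{k}.
\end{equation}
At $q=q_c$ there is exactly one, which must have $L=0$. It is the image under $\Phi$ of the singlet skyrmion of the lowest shell. For $n\geq1$, Eq.~(\ref{qs}) excludes all spins $0<S<N/2$ at this $q$, which proves the second observation of Jain and Wu. For example, for $N=4$ and $n=1$, the amplitude for the pairs 12 and 34 to be singlets is $\Delta\,z_{12}^3z_{34}^3(z_{13}z_{24}+z_{14}z_{23})$.

We turn to the angular momenta at other spins, and put $k=N/2-S$. Since $F_\lambda$ is unique, the hard-core states of spin $S$, when they exist, include exactly one multiplet of largest $L$, with
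\begin{equation}
L_{\max}=\tfrac12Nd-k\,[\,n(N-k+1)+1\,].
\end{equation}
In the second shell ($n=1$) we can list all the multiplets. Define $[a]=(t^{a/2}-t^{-a/2})/(t^{1/2}-t^{-1/2})$, and form binomial coefficients from these numbers. For $2S\leq d-2$, the hard-core states with $S_z=S$ and total spin $S$ satisfy
\begin{equation}
\sum t^{L_z}=\qb{d+2S}{2S}\qb{d-1}{k}\qb{d-2-2S}{k}\bigg/\qb{k+2S+1}{k}.
\label{second}
\end{equation}
For $2S>d-2$, Eq.~(\ref{qs}) leaves only the fully polarized states.

To derive Eq.~(\ref{second}), we extend to arbitrary spin the Grassmannian method of Ref.~\cite{afprw}. For $n=1$, Eq.~(\ref{quasi}) describes spin-$\frac12$ bosons of angular momentum $d/2$ with no pair in the channel $m=1$. Regard their creation operators, suitably normalized, as the coefficients of two polynomials $f$ and $g$ of degree $d$, one for each spin. The pairs with $m=1$ are created by the $2d-1$ coefficients of the Wronskian $fg'-f'g$, which are spin singlets. Taking orthogonal complements, the hard-core states of spin $S$ are isomorphic to the quotient by these coefficients of
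\begin{equation}
{\cal M}_S=\bigoplus_{k\geq0}H^0\!\left({\cal G},\,{\rm Sym}^{2S}{\cal U}^*\otimes{\cal O}(k)\right).
\end{equation}
Here ${\cal G}$ is the Grassmannian of planes spanned by $f$ and $g$, of dimension $2d-2$, and ${\cal U}$ is its tautological bundle.

By Bott's theorem \cite{weyman}, the bundle with a given integer $k$ has cohomology only if the numbers $k+2S+d$, $k+d-1$, $d-2,\ldots,1,0$ are distinct. The cohomology then lies in the degree given by the number of pairs that are out of decreasing order. For $2S\leq d-2$, the first two numbers are too close to lie on opposite sides of the rest. Only $H^0$, for $k\geq0$, and the top cohomology can therefore occur, and ${\cal M}_S$ is a Cohen--Macaulay module of dimension $2d-1$. The Wronskian of two independent polynomials is nonzero, so its $2d-1$ coefficients have no common zero on ${\cal G}$. They consequently form a regular sequence on ${\cal M}_S$.

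Give weight $t^i$ to the $i$th coefficients of $f$ and $g$, and weight $x$ to each unit of $k$. The Wronskian coefficients have weights $xt,\ldots,xt^{2d-1}$. The $k$th summand of ${\cal M}_S$ has character $\chi_{(k+2S,k)}(1,\ldots,t^d)$. With $(a)_k=\prod_{i=0}^{k-1}(1-at^i)$, the hook-content formula \cite{macdonald} gives the character of the quotient as $\chi_{(2S)}(1,\ldots,t^d)$ times
\begin{equation}
(xt)_{2d-1}\sum_k\frac{(t^{d+2S+1})_k(t^d)_k}{(t^{2S+2})_k(t)_k}(xt)^k
=\sum_k\frac{(t^{1-d})_k(t^{2S+2-d})_k}{(t^{2S+2})_k(t)_k}(xt^{2d})^k .
\end{equation}
The equality is Heine's transformation \cite{heine}. The coefficient of $x^k$ gives Eq.~(\ref{second}) up to a power of $t$, which is fixed by the symmetry $L_z\to-L_z$.

Our results are not confined to the delta function. Consider any shell, and let $V_m>0$ for even $m<\alpha$ and for odd $m<\beta$, with all other $V_m=0$. Here $\alpha\geq0$ is even and $\beta\geq1$ is odd. Put $\rho=\min(\alpha,\beta)$, and now define $n$ by $|\alpha-\beta|=2n+1$. In a zero-energy state, the even and odd parts of each pair are divisible by $z_{ij}^\alpha$ and $z_{ij}^\beta$, respectively. Hence $\Psi=\Delta^\rho F$ with $F$ obeying Eq.~(\ref{quasi}). When $\rho$ is even, the sign from the Pauli principle replaces $\lambda$ by its transpose $\lambda'$. A zero-energy state of symmetry $\lambda$ thus exists if and only if
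\begin{equation}
2l\geq\rho(N-1)+
\begin{cases}d_\lambda,&\rho\ \text{odd},\\ d_{\lambda'},&\rho\ \text{even}.\end{cases}
\end{equation}
As a check, the singlet for $\alpha=0$, $\beta=3$ first appears at $2l=2N-4$, which is the flux of the Haldane--Rezayi state \cite{hr}.

The choice $\beta=2p+1$, $\alpha=2p+2n+2$ gives an exact Hund's rule for CF's. Every zero-energy state is $\Delta^{2p}$ times a state that obeys the hard-core conditions of the $n$th shell at $l^*=l-p(N-1)$. Zero-energy states exist and are all fully polarized precisely when
\begin{equation}
N-1\leq2l^*<N+n\left(\lceil N/2\rceil+1\right).
\end{equation}
For large $N$ this is the range $2/(4p+n+2)<\nu\leq1/(2p+1)$. For instance, with $V_0,V_1,V_2,V_4>0$ in the lowest LL, the ground states are fully polarized throughout $2/7<\nu\leq1/3$.

Let us finally state Eq.~(\ref{qs}) in terms of the filling $\bar\nu=\nu-2n$ of the $n$th LL, for $n\geq1$ and large $N$. With particle-hole symmetry, Hund's rule holds for $2/(n+2)<\bar\nu<2-2/(n+2)$. It fails at the edge of this range through the singlet, and not through a single reversed spin, which costs energy until $\bar\nu$ falls to $1/(n+1)$. Between these two fillings, the ground states are either fully polarized or have
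\begin{equation}
\frac{2S}{N}\leq\frac2n\left(\frac1{\bar\nu}-1\right)-1 .
\end{equation}
A macroscopic interval of polarizations is therefore missing from the ground space, and a test of the ferromagnet against single spin flips would overestimate the range of the rule.

In summary, the boundary of Hund's rule proposed by Jain and Wu is exact, and is the first of a sequence of thresholds, one for each spin or SU($M$) multiplet. We have counted the hard-core states for singlets in every LL and for all spins in the second LL. For $n\geq2$ and $0<S<N/2$, we have found the threshold and the largest $L$, but not the full count. All of these statements concern model interactions. Their application to Coulomb electrons through the CF mapping remains an approximation.

\begin{table}[h]
\caption{The smallest flux $2q_S$ at which $N$ electrons in the $n$th shell have a hard-core state of spin $S$, from Eq.~(\ref{qs}). The last column lists the multiplets present at that flux for $n=1$, from Eq.~(\ref{second}).}
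\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$N$&$S$&$n=0$&$n=1$&$n=2$&$n=3$&$L$\\ \hline
3&1/2&3&4&5&6&2\\
4&0&4&5&6&7&0\\
4&1&4&6&8&10&1, 3, 5\\
5&1/2&5&7&9&11&5/2\\
6&0&6&8&10&12&0\\
6&1&6&9&12&15&0, 2, 4, 6\\ \hline
\end{tabular}
\end{table}

\end{document}
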